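\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\pG}{\underline{\mathbb{G}}}
\newcommand{\ba}{\backslash}
\newcommand{\T}{\boldsymbol{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wV}{\omega_{\mathcal{V}}}
\newcommand{\wF}{\omega_{\mathcal{F}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of Deletion-Contraction\\ for the Surface Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moffatt and Thompson extended the surface Tutte polynomial to packaged ribbon graphs and showed that the extension satisfies a deletion-contraction relation at every edge. We give a short proof of their theorem that does not distinguish between types of edge. We realise the vertices and the faces as two spaces, so that contraction glues an edge to one and deletion glues it to the other. Both sides of the relation then become sums over the same spaces. The proof rests on one Euler characteristic count and does not use orientability.
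\end{abstract}

\section{Introduction}\label{s:intro}

The argument of this paper is easiest to see first for the classical Tutte polynomial. Up to a prefactor and a change of variables, the Tutte polynomial of a graph $G=(V,E)$ is
\[
Z(G)=\sum_{A\subseteq E}u^{k(G|A)}t^{|A|},
\]
where $k(G|A)$ counts the components of the spanning subgraph on $A$. Replace the vertices by disjoint connected spaces, with union $X$. Then $k(G|A)$ is the number of components of the space obtained by gluing the edges in $A$ to $X$, whichever spaces were chosen. For $G/e$ we may choose $X$ with $e$ already glued on, whether or not $e$ is a loop. With this choice, the relation $Z(G)=Z(G\ba e)+tZ(G/e)$ just sorts the terms by whether they contain $e$.

\medskip

For graphs in surfaces there are several analogues of the Tutte polynomial, including those of Las~Vergnas~\cite{LV}, Bollob\'as and Riordan~\cite{BR}, and Krushkal~\cite{Kr}. These have been generalised in two directions. The canonical Tutte polynomials of~\cite{HM,KMT} have recursions that apply to every edge and end at edgeless graphs. The surface Tutte polynomial of Goodall, Krajewski, Regts and Vena~\cite{GKRV} records the genus of each component of a subgraph, and counts local flows and tensions.

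Moffatt and Thompson~\cite{MT} joined the two families in a polynomial $\T$ of \emph{packaged ribbon graphs}. Their main theorem~\cite[Theorem~3.3]{MT} is a deletion-contraction definition of $\T$. Their proof first shows that duality exchanges the two operations. It then treats three kinds of contraction in turn, following the vertices, edges, components, weights and boundary components of a subgraph through each. The theorem was extended to non-orientable ribbon graphs, where there is a fourth kind of contraction, in Thompson's thesis~\cite{thesis}. (We know that extension through its statement in~\cite{Th}.)

In this paper we show that the argument given above for $Z(G)$ proves the whole theorem, orientable or not. We use two spaces, one for the vertices and one for the faces, and require a component representing a block of weight $\omega$ to have Euler characteristic $1-\omega$. One count (Lemma~\ref{l:count}) describes what happens when a set of edges is glued on. For an arbitrary set it gives the terms of $\T$, and for a single edge it gives the rules for deletion and contraction. The relation follows by sorting terms (Theorem~\ref{t:dc}). There is no case analysis, and no lemma relating minors to duality is needed. In Section~\ref{s:other} we recall how the two families are recovered from $\T$.

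The closest precedent for our method is due to Huggett and Moffatt~\cite[Section~2.3]{HMsep}. To contract loops in the Bollob\'as--Riordan polynomial, they allow vertices to be arbitrary surfaces with boundary. Reading invariants from both a subgraph and its complement is Krushkal's approach~\cite{Kr}. Pinch points are used to represent blocks of vertices in~\cite{HM}, and blocks of both kinds by Dunshee, Ellingham and Ellis-Monaghan~\cite{DEE}. Treating a vertex weight as a number of hidden loops is familiar from tropical geometry~\cite{BMV}. What we add is a combination of these ideas that accounts for the packaged polynomial. The results proved are those of~\cite{MT,thesis}.

\section{Packaged ribbon graphs}\label{s:pack}

The first two subsections contain only definitions. The third contains the two lemmas used in the proof.

\subsection{Ribbon graph terminology}

A \emph{ribbon graph} $\bG=(V,E)$ is a compact surface with boundary made of disjoint discs, the \emph{vertices}, and disjoint rectangles, the \emph{edges}. An edge meets the vertices exactly in two opposite arcs of its boundary, its \emph{ends}. The other two arcs are its \emph{sides}. The surface need not be connected or orientable. We write $v$, $e$, $k$ and $f$ for the numbers of vertices, edges, components and boundary components, $r=v-k$ for rank, and $n=e-r$ for nullity. See~\cite{EMM} for background.

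For $A\subseteq E$, let $A^c=E\setminus A$, let $\bG|A$ be the union of the vertices and the edges in $A$, and let $\partial_A$ be the boundary of $\bG|A$. We identify each vertex with its boundary circle. Thus the circles of $\partial_\emptyset$ are the vertices of $\bG$, and those of $\partial_E$ are its boundary components. In general $\partial_A$ is obtained from $\partial_\emptyset$ by trading the ends of each edge in $A$ for its sides.

The \emph{deletion} $\bG\ba e$ and the \emph{contraction} $\bG/e$ both have edge set $E\setminus e$. Their vertices are discs bounded by the circles of $\partial_\emptyset$ and of $\partial_{\{e\}}$, respectively. The \emph{dual} $\bG^*$ has vertices bounded by the circles of $\partial_E$, and has the same edges as $\bG$ with ends and sides interchanged. Trading ends for sides in these ribbon graphs gives
\begin{equation}\label{e:bdry}
\partial\big((\bG\ba e)|A\big)=\partial_A,\qquad
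\partial\big((\bG/e)|A\big)=\partial_{A\cup e},\qquad
\partial(\bG^*|A^c)=\partial_A,
\end{equation}
where $e\notin A$ in the first two identities. In particular, $\bG/e$ and $\bG$ have the same boundary.

\subsection{Packaged ribbon graphs and their minors}

The definitions here are those of~\cite[Section~2.2]{MT}.

\begin{definition}
A \emph{packaged ribbon graph} $\pG=(\bG,\V,\wV,\F,\wF)$ consists of a ribbon graph $\bG$, a partition $\V$ of its vertices, a partition $\F$ of its boundary components, and weights $\wV\colon\V\to\mathbb{N}_0$ and $\wF\colon\F\to\mathbb{N}_0$. Its \emph{dual} is $\pG^*=(\bG^*,\F,\wF,\V,\wV)$.
\end{definition}

We write $\omega(B)$ for the weight of a block $B$ of either partition, and $\omega(\V)$ and $\omega(\F)$ for the total weights. An edge $e$ meets $\mu(e)\in\{1,2\}$ blocks of $\V$ and $\eta(e)\in\{1,2\}$ blocks of $\F$.

\begin{definition}\label{d:minors}
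The \emph{contraction} $\pG/e$ has ribbon graph $\bG/e$ and keeps $\F$ and $\wF$. The blocks of $\V$ that meet $e$ are merged into one, in which the vertices meeting $e$ are replaced by those that the contraction creates. The weight of this block is $2-\mu(e)$ plus the sum of the weights of the merged blocks. The remaining blocks keep their elements and weights.

The \emph{deletion} $\pG\ba e$ has ribbon graph $\bG\ba e$ and keeps $\V$ and $\wV$. Its boundary partition and weights are given by the same rule, with boundary components, $\F$ and $\eta(e)$ in place of vertices, $\V$ and $\mu(e)$.
\end{definition}

In~\cite{MT,Th} these rules are written as lists of cases. In every case listed, an edge meeting one block raises its weight by one, and an edge meeting two blocks merges them and adds their weights, as above.

The \emph{packaging} $G(\bG;\V)$ is the graph with vertex set $\V$ and edge set $E$ in which each edge joins the blocks containing its ends. For a subgraph $K$, let $\omega(K)$ be the total weight of its vertices. Let $\bG[K]$ be the ribbon graph formed by the edges of $K$ and all vertices of $\bG$ in the blocks of $K$.

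\subsection{A topological interpretation of the weights}

\begin{definition}\label{d:fill}
Suppose a finite family of disjoint circles is partitioned into weighted blocks. A \emph{filling} of the partition is a finite cell complex $X$ with one component $X_B$ for each block $B$, such that $X_B$ contains the circles of $B$ as subcomplexes and has Euler characteristic
\[
\chi(X_B)=1-\omega(B).
\]
A \emph{filling of $\pG$} is a pair $(X,Y)$ in which $X$ is a filling of $\V$ and $Y$ is a filling of $\F$.
\end{definition}

Fillings always exist: for $X_B$, take the cone over the union of the circles in $B$ and attach $\omega(B)$ loops at its apex.

For $A\subseteq E$, let $X+A$ be $X$ with the edges in $A$ glued on along their ends, and let $Y+A$ be $Y$ with the edges in $A$ glued on along their sides. We subdivide cells whenever this is needed for the gluing, which does not change $\chi$. Both $X+A$ and $Y+A^c$ contain $\partial_A$.

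\begin{lemma}\label{l:count}
Let $X$ be a filling of $\V$ and let $A\subseteq E$. Then $X+A$ has one component $C_K$ for each component $K$ of $G(\bG|A;\V)$. The circles of $\partial_A$ in $C_K$ are the boundary components of $\bG[K]$, and
\[
1-\chi(C_K)=\omega(K)+n(K).
\]
\end{lemma}

\begin{proof}
The components of $X$ correspond to the vertices of the packaging, and an edge joins the components containing its ends. So the components of $X+A$ are the spaces $C_K$ made of the edges of $K$ and the $X_B$ with $B\in V(K)$. Each $C_K$ contains the boundary of $\bG[K]$, and these boundaries partition $\partial_A$. Gluing on an edge adds two $1$-cells and one $2$-cell, so it lowers $\chi$ by one. Hence $\chi(C_K)=v(K)-\omega(K)-e(K)$, and $n(K)=e(K)-v(K)+1$.
\end{proof}

Since $Y$ fills the vertex partition of $\pG^*$, the lemma also describes $Y+A$, in terms of $G(\bG^*|A;\F)$.

\begin{lemma}\label{l:minor}
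If $(X,Y)$ is a filling of $\pG$, then $(X+e,Y)$ is a filling of $\pG/e$, and $(X,Y+e)$ is a filling of $\pG\ba e$.
\end{lemma}

\begin{proof}
Take $A=\{e\}$ in Lemma~\ref{l:count}. The circles of $\partial_{\{e\}}$ are the vertices of $\bG/e$. The component $K$ containing $e$ has one edge and $\mu(e)$ vertices, so $n(K)=2-\mu(e)$. Thus the circles in $C_K$ form the merged block of Definition~\ref{d:minors}, and $1-\chi(C_K)$ is its weight. No other component of $X$ changes, and neither do $\F$ and $\wF$. The second claim is the same argument for $Y$ and $\bG^*$, since the boundary of $\bG^*|\{e\}$ is that of $\bG\ba e$ by~\eqref{e:bdry}.
\end{proof}

\section{The Tutte polynomial of a packaged ribbon graph}\label{s:poly}

Let $\bx$ consist of variables $x$ and $x_g$, and $\by$ of variables $y$ and $y_g$, where $g\in\frac12\mathbb{Z}$.

\begin{definition}[{\cite[Definition~3.1]{MT}}]\label{d:T}
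The \emph{packaged surface Tutte polynomial} is
\[
\T(\pG;\bx,\by)=\sum_{A\subseteq E}x^{n(G(\bG^*|A^c;\F))}\,y^{n(G(\bG|A;\V))}\prod_H x_{g(\bG^*,H)}\prod_K y_{g(\bG,K)},
\]
where $H$ runs over the components of $G(\bG^*|A^c;\F)$ and $K$ over those of $G(\bG|A;\V)$. Here
\[
g(\bG,K)=\tfrac12\big(2+e(K)-v(K)+\omega(K)-f(\bG[K])\big),
\]
and $g(\bG^*,H)$ is the same quantity computed in $\pG^*$.
\end{definition}

Negative indices can occur, and the weights in $g(\bG^*,H)$ are those of $\F$ (see the correction in~\cite[Section~3.1]{Th}). We now prove the main theorem.

\begin{theorem}[\cite{MT,thesis}]\label{t:dc}
For every packaged ribbon graph $\pG$ and every edge $e$,
\[
\T(\pG;\bx,\by)=x^{2-\eta(e)}\,\T(\pG\ba e;\bx,\by)+y^{2-\mu(e)}\,\T(\pG/e;\bx,\by).
\]
For edgeless $\pG$,
\[
\T(\pG;\bx,\by)=\prod_{B\in\F}x_{(1-|B|+\omega(B))/2}\prod_{B\in\V}y_{(1-|B|+\omega(B))/2}.
\]
\end{theorem}

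\begin{proof}
For a finite complex $W$ containing a family $\Gamma$ of disjoint circles, put
\[
\langle W,\Gamma\rangle_{\by}=\prod_{C}y^{1-\chi(C)}\,y_{(2-\chi(C)-f(C))/2},
\]
where $C$ runs over the components of $W$ and $f(C)$ counts the circles of $\Gamma$ in $C$. Let $(X,Y)$ be any filling of $\pG$. By Lemma~\ref{l:count}, the component $C_K$ contributes $y^{\omega(K)+n(K)}y_{g(\bG,K)}$ to $\langle X+A,\partial_A\rangle_{\by}$. Using this for both $\pG$ and $\pG^*$, we get
\begin{equation}\label{e:main}
Z(\pG):=x^{\omega(\F)}y^{\omega(\V)}\,\T(\pG;\bx,\by)=\sum_{A\subseteq E}\langle Y+A^c,\partial_A\rangle_{\bx}\,\langle X+A,\partial_A\rangle_{\by}.
\end{equation}

Now sort the terms. If $e\notin A$ then $Y+A^c=(Y+e)+(A^c\setminus e)$, so these terms make up the sum~\eqref{e:main} for the filling $(X,Y+e)$ of $\pG\ba e$. If $e\in A$ then $X+A=(X+e)+(A\setminus e)$, so these terms make up the sum for the filling $(X+e,Y)$ of $\pG/e$. Both pairs are fillings by Lemma~\ref{l:minor}, and the circles agree by~\eqref{e:bdry}. Therefore
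\[
Z(\pG)=Z(\pG\ba e)+Z(\pG/e).
\]
By definition, deletion adds $2-\eta(e)$ to $\omega(\F)$ and contraction adds $2-\mu(e)$ to $\omega(\V)$, and each leaves the other total unchanged. Cancelling $x^{\omega(\F)}y^{\omega(\V)}$ gives the relation.

If there are no edges, the only term in Definition~\ref{d:T} has $A=\emptyset$. Both nullities are zero, and each block $B$ is a component with one vertex, no edges and $|B|$ boundary circles. This gives the second formula.
\end{proof}

\begin{example}
Let $\pG$ be one vertex with an orientable loop $e$, all blocks being singletons of weight zero. Take $X$ to be a disc and $Y$ to be two discs. Then $Y+e$ is a disc and $X+e$ is an annulus, so~\eqref{e:main} gives
\[
\T(\pG;\bx,\by)=x_0y_0+y\,x_0^2y_0.
\]
The contraction $\pG/e$ has two isolated vertices, which form one block of weight one. The annulus $X+e$ fills this block, although it is not a cone with a loop attached. This is why Definition~\ref{d:fill} prescribes the Euler characteristic and not the space.
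\end{example}

For completeness we record the duality and universality properties of $\T$ from~\cite{MT}. Replacing $A$ by $A^c$ in Definition~\ref{d:T} gives $\T(\pG;\bx,\by)=\T(\pG^*;\by,\bx)$. Universality follows from Theorem~\ref{t:dc} as it does there.

\begin{corollary}\label{c:univ}
Let $\alpha,\beta,\kappa,\tau$ and $a_i,b_i$, for $i\in\mathbb{Z}$, be variables. Exactly one function $U$ on packaged ribbon graphs satisfies
\[
U(\pG)=\alpha^{2-\eta(e)}\tau^{\eta(e)-1}\,U(\pG\ba e)+\beta^{2-\mu(e)}\kappa^{\mu(e)-1}\,U(\pG/e)
\]
for every edge $e$ and takes the value $\prod_{B\in\F}\tau a_{\omega(B)-|B|}\prod_{B\in\V}\kappa b_{\omega(B)-|B|}$ when $\pG$ is edgeless. It is $\tau^{|\F|}\kappa^{|\V|}\T(\pG;\bx,\by)$ evaluated at $x=\alpha$, $y=\beta$, $x_g=a_{2g-1}$ and $y_g=b_{2g-1}$.
\end{corollary}

\begin{proof}
Uniqueness follows by induction on $|E|$. Deletion lowers $|\F|$ by $\eta(e)-1$ and contraction lowers $|\V|$ by $\mu(e)-1$, and each fixes the other partition. So the stated function has both properties by Theorem~\ref{t:dc}.
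\end{proof}

\section{Connections with the two families of polynomials}\label{s:other}

In this section $\bG$ is orientable and $g$ denotes genus. The \emph{surface Tutte polynomial}~\cite{GKRV} is
\[
\mathcal{T}(\bG;\bx,\by)=\sum_{A\subseteq E}x^{n(\bG^*|A^c)}y^{n(\bG|A)}\prod_{\mathbb{H}}x_{g(\mathbb{H})}\prod_{\mathbb{K}}y_{g(\mathbb{K})},
\]
where $\mathbb{H}$ and $\mathbb{K}$ run over the components of $\bG/A$ and $\bG|A$. Given partitions $\V$ and $\F$, the \emph{Tutte polynomial of graphs in pseudo-surfaces}~\cite{HM} is
\[
T_{ps}(\bG;a,b,c,d)=\sum_{A\subseteq E}a^{r_1(E)-r_1(A)}\,b^{r_2(E)-r_2(A)}\,c^{r_3(A)}\,d^{r_4(A)},
\]
where $\rho(A)=\frac12(|A|+|V|-f(\bG|A))$ and
\begin{align*}
r_1(A)&=r(G(\bG|A;\V)), & r_3(A)&=r(G(\bG^*;\F))-r(G(\bG^*|A^c;\F)),\\
r_2(A)&=\rho(A)-r_1(A), & r_4(A)&=|A|-\rho(A)-r_3(A).
\end{align*}
Let $k_\V(A)$ be the number of components $K$ of $G(\bG|A;\V)$, and let $g_\V(A)$ be the sum of their indices $g(\bG,K)$. Define $k_\F(A)$ and $g_\F(A)$ in the same way from $G(\bG^*|A^c;\F)$.

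\begin{theorem}[{\cite[Theorem~4.3]{MT}}]\label{t:spec}
Suppose that all weights of $\pG$ are zero.
\begin{enumerate}
\item If all blocks are singletons, then $\mathcal{T}(\bG;\bx,\by)=\T(\pG;\bx,\by)$.
\item For arbitrary partitions, setting $x=y=1$, $x_g=cd^{-g}$ and $y_g=ab^{-g}$ gives
\[
T_{ps}(\bG;a,b,c,d)=a^{-k_\V(E)}\,b^{g_\V(E)}\,c^{-k_\F(\emptyset)}\,d^{g_\F(\emptyset)}\,\T(\pG;\bx,\by).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In the first item the packagings are the underlying graphs, and the indices are genera by Euler's formula. The components of $\bG/A$ are the duals of those of $\bG^*|A^c$ (see~\cite{EMM}), so they have the same genera.

For the second item, summing over components gives
\[
g_\V(A)=k_\V(A)+\tfrac12\big(|A|-|\V|-f(\bG|A)\big),\qquad
g_\F(A)=k_\F(A)+\tfrac12\big(|A^c|-|\F|-f(\bG|A)\big).
\]
So the exponents of $a$, $b$, $c$ and $d$ in $T_{ps}$ are
\[
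k_\V(A)-k_\V(E),\qquad g_\V(E)-g_\V(A),\qquad k_\F(A)-k_\F(\emptyset),\qquad g_\F(\emptyset)-g_\F(A),
\]
while the corresponding term of $\T$ is $a^{k_\V(A)}b^{-g_\V(A)}c^{k_\F(A)}d^{-g_\F(A)}$.
\end{proof}

The prefactor in the second item, and the indices in Corollary~\ref{c:univ}, correct misprints in the preprint~\cite{MT}. Together, Theorems~\ref{t:dc} and~\ref{t:spec} compute both $\mathcal{T}$ and $T_{ps}$ by deletion and contraction. The recurrences for local flows and tensions in~\cite[Section~5]{MT} are further specialisations of Theorem~\ref{t:dc}.

\end{document}
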